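\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Th}{\mathfrak{m}}

\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. #2}\par\smallskip}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Ergodic Theory of Higher Laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Higher laminations are the tropical points of the cluster varieties that Fock and Goncharov attach to a surface and the group $SL_m$. For $m=2$ they are Thurston's measured laminations. We classify, for every $m$, the locally finite measures on the space of bounded higher laminations of a punctured surface that are invariant and ergodic under the mapping class group. For $m\geq4$, the Thurston measure is replaced by a continuous family of mutually singular measures. We also prove that the rescaled orbit of a filling higher lamination equidistributes to an explicit average of this family. This extends Mirzakhani's counting theorem to higher laminations.

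Both results rest on a decomposition theorem. Every higher lamination is uniquely the sum of one with closed orbit and a geodesic lamination without closed leaves carrying a vector of transverse measures.
\end{abstract}

\section{Introduction}

This paper studies the action of the mapping class group on the higher laminations of Fock and Goncharov~\cite{FG}. We first recall where the problem comes from and then state our results.

\subsection{Origins of the problem}

One of the main reasons for studying tropical points of cluster varieties is that, for a surface and the group $SL_2$ or $PGL_2$, they are measured laminations. Allegretti's thesis~\cite{A}, which is our starting point, gives this dictionary for all three kinds of cluster variety. For $SL_m$, Fock and Goncharov proposed the tropical points as the higher analog of Thurston's laminations. These points have since been described by affine buildings~\cite{Le,GS}, and in rank two by webs~\cite{DS,ISY}.

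Much of the usefulness of Thurston's space $\ML(S)$ comes from the dynamics of the mapping class group. Masur proved that the Thurston measure is ergodic~\cite{Masur}, and Mirzakhani used this to count simple closed geodesics~\cite{Mirz}. Lindenstrauss and Mirzakhani~\cite{LM} classified all locally finite ergodic invariant measures; see also Hamenst\"adt~\cite{H}. Erlandsson and Mondello extended the classification to geodesic currents~\cite{EM}, and Rafi and Souto did the same for the counting theorem~\cite{RS}. In higher rank, Burger, Iozzi, Parreau, and Pozzetti found a nonempty domain of discontinuity in the boundary of the Hitchin component of a closed surface~\cite{BIPP}, so the dynamics differs from the classical case.

\subsection{Summary of main results}

Let $S$ be a connected oriented surface with $n\geq1$ punctures, and assume that
\[
D=\dim\ML(S)=-3\chi(S)-n
\]
is positive. Let $\Gamma$ be its mapping class group. We write $\cL=\cL_m(S)$ for the space of real tropical points of $\mathcal{A}_{SL_m,S}$, modulo rescaling of the decorations. This is a piecewise linear space of dimension $(m^2-1)|\chi(S)|-n(m-1)$, and $\cL_2(S)=\ML(S)$.

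Every $F\in\cL$ has a geodesic current $\mu(F)$. In the other direction, a \emph{weighted lamination} $\kappa=(\kappa_1,\dots,\kappa_{m-1})$, which is a vector of measures on the oriented leaves of a geodesic lamination, determines a point $F_\kappa\in\cL$. We call $F$ \emph{reduced} if $\mu(F)$ has no component which is a minimal lamination other than a closed curve. Precise definitions are given below.

\begin{theorem}
\label{thm:A}
Every $F\in\cL$ can be written uniquely as $F=F_0+F_\kappa$, where $F_0$ is reduced and $\kappa$ is a weighted lamination that has no closed leaves and does not cross $\mu(F_0)$. Conversely, every such sum is a point of $\cL$.
\end{theorem}

We will see that the reduced points are exactly those with closed orbit. A reduced point $F_0$ cuts $S$ into pieces, and we call a piece \emph{empty} if $\mu(F_0)$ does not enter it. Consider the simplex
\[
\Sigma=\Big\{u\in\R_{\geq0}^{m-1}: \sum_j j(m-j)u_j=1,\ u_j=u_{m-j}\Big\}
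\]
of dimension $\lfloor m/2\rfloor-1$. For a piece $Y$ and $u\in\Sigma$, let $\Th_{Y,u}$ be the image of the Thurston measure $\Th_Y$ of $\ML(Y)$ under $\lambda\mapsto(u_1\lambda,\dots,u_{m-1}\lambda)$. We call $u$ the \emph{type}. We also allow the type $0$, with $\Th_{Y,0}$ the Dirac mass at $0$. On a torus with one hole there are further, asymmetric, types, described in Section~\ref{sec:measures}.

A \emph{datum} is a reduced point $F_0$ with a type $u_Y$ for each empty piece $Y$ that is not a pair of pants. Its \emph{sheet measure} is the image of $\prod_Y\Th_{Y,u_Y}$ under $(\kappa_Y)\mapsto F_0+\sum_YF_{\kappa_Y}$. Our main result is the following.

\begin{theorem}
\label{thm:B}
The sum of the sheet measures over a $\Gamma$-orbit of data is a locally finite, $\Gamma$-invariant, ergodic measure on $\cL$. Every nonzero measure with these properties is a multiple of exactly one such sum.
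\end{theorem}

For $m=2$ this is the theorem of Lindenstrauss and Mirzakhani, which we use in the proof. The map $\mu$ is not injective for $m\geq3$, so the classification for currents in~\cite{EM} does not determine the answer. For example, all the measures $\Th_{S,u}$ with $u\in\Sigma$ have the same image under~$\mu$.

These measures govern counting problems. Call $F$ \emph{filling} if the intersection number $\iota(\mu(F),\eta)$ is positive for all nonzero $\eta\in\ML(S)$. In Section~\ref{sec:counting} we attach to such an $F$ an explicit function $u_F:\ML(S)-\{0\}\to\Sigma$, made from the lengths of $\eta$ in~$F$.

\begin{theorem}
\label{thm:C}
Suppose $S$ is not a once-punctured torus and $F$ is filling. Then, weakly as measures on $\cL$,
\[
\lim_{L\to\infty}\frac{1}{L^D}\sum_{\varphi\in\Gamma}\delta_{\varphi F/L}
=c_S\int_{\iota(\mu(F),\eta)\leq1}\Th_{S,u_F(\eta)}\,d\Th_S(\eta),
\]
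where $c_S>0$ depends only on $S$. In particular, for any norm $N$ in the coordinates of any triangulation, the number of $\varphi\in\Gamma$ with $N(\varphi F)\leq L$ is asymptotic to a positive constant times~$L^D$.
\end{theorem}

We treat only the group $SL_m$ and bounded laminations on punctured surfaces. We make no claim about other groups, unbounded laminations, or the doubled surfaces of~\cite{A}.

\subsection{Organization}

In Section~\ref{sec:plucker}, we describe a higher lamination as a solution of the positive tropical Pl\"ucker relations, in the spirit of~\cite{Le,SW}, and construct its currents. The idea of obtaining currents from higher rank cross ratios is due to Labourie~\cite{Lab} and Martone and Zhang~\cite{MZ}; see~\cite{BIPP2} for valued fields. In Section~\ref{sec:decomposition}, which contains the main new arguments, we prove Theorem~\ref{thm:A}. In Section~\ref{sec:reduced}, we study reduced points. We prove Theorem~\ref{thm:B} in Section~\ref{sec:measures} and Theorem~\ref{thm:C} in Section~\ref{sec:counting}.

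\section{Pl\"ucker functions}
\label{sec:plucker}

In this section, we replace the finitely many coordinates of a tropical point by a function that does not depend on a triangulation.

Fix a complete hyperbolic metric of finite area on $S$, and put $\pi=\pi_1(S)$. Let $\cF\subseteq\partial\mathbb{H}$ be the Farey set, whose points we call cusps, and let $\cG$ be the space of oriented geodesics in $\mathbb{H}$. For distinct cusps $a$ and $b$, we write $[a,b]$ for the counterclockwise closed arc from $a$ to $b$. A \emph{box} is a subset $I\times J\subseteq\cG$ where $I$ and $J$ are disjoint arcs of this kind.

A \emph{current} is a Radon measure on $\cG$ invariant under $\pi$ and under reversal of orientation. All our currents and laminations lie in a fixed compact part of $S$. On such currents, the intersection number $\iota$ is continuous~\cite{Bon}.

\subsection{Tropical points}

We write multisets of cusps as formal sums, and $\alpha_p$ is the multiplicity of $p$ in $\alpha$.

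\begin{definition}
A \emph{Pl\"ucker function} is a $\pi$-invariant real function $F$ on multisets of $m$ cusps such that $F(mp)=0$ for every cusp $p$ and
\begin{multline}
\label{eq:plucker}
F(\gamma+a+c)+F(\gamma+b+d)\\
=\max\big(F(\gamma+a+b)+F(\gamma+c+d),\ F(\gamma+a+d)+F(\gamma+b+c)\big)
\end{multline}
for all multisets $\gamma$ of size $m-2$ and all distinct cusps $a,b,c,d$ in cyclic order.
\end{definition}

\begin{proposition}
\label{prop:coordinates}
Pl\"ucker functions are identified with the points of $\mathcal{A}_{SL_m,S}(\R^t)$. The coordinates of $F$ for an ideal triangulation $T$ are its values on multisets supported on a triangle of the lift $\tilde T$. Each $F(\alpha)$ is a continuous piecewise linear function of these coordinates.
\end{proposition}

\begin{proof}
Take a polygon made of triangles of $\tilde T$, number its vertices in cyclic order, and place a decorated flag at each vertex. Let $\Delta_\alpha$ be the determinant formed by the first $\alpha_p$ vectors of the flag at each vertex $p$, in order. These determinants satisfy the three-term Pl\"ucker relations, whose tropicalization is~\eqref{eq:plucker}. Those supported on triangles, other than $\Delta_{mp}=1$, are the coordinates of Fock and Goncharov, and they are algebraically independent~\cite[Section~9]{FG}.

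Let $b$ be a vertex lying on just one triangle $abc$. If $\alpha=\gamma+b+d$ with $d\notin\{a,b,c\}$, the Pl\"ucker relation expresses $\Delta_\alpha$ without subtraction through multisets having fewer elements outside $\{a,c\}$. Repeating this, we reach multisets that avoid $b$ or are supported on $abc$. By induction on the polygon, each $\Delta_\alpha$ is a subtraction-free function of the coordinates. Tropicalizing gives a solution of~\eqref{eq:plucker} with any prescribed coordinates. The same recursion shows that it is unique, and hence $\pi$-invariant when the coordinates are. The changes of coordinates between triangulations are among these expressions.
\end{proof}

A Pl\"ucker function is \emph{trivial} if it has the form $\sum_ph_p(\alpha_p)$, where $h_p(0)=h_p(m)=0$ and $h_p$ depends only on the $\pi$-orbit of $p$. Adding a trivial function is the tropical form of rescaling the decorations. For $m=2$, it adds curves around the punctures.

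\begin{definition}
The space $\cL$ of \emph{bounded higher laminations} is the space of Pl\"ucker functions modulo trivial ones.
\end{definition}

Each triangulation identifies $\cL$ with a vector space. The group $\Gamma$ acts on $\cL$ through its lifts to~$\cF$.

\subsection{Currents}

Let $F$ be a Pl\"ucker function and $I\times J=[a,b]\times[c,d]$ a box. For $\gamma$ of size $m-2$, and for positive integers $i$ and $j$ with $i+j=m$, put
\begin{align*}
M_\gamma(I\times J)&=F(\gamma+a+c)+F(\gamma+b+d)-F(\gamma+a+d)-F(\gamma+b+c),\\
\mu_i(I\times J)&=F(ia+jc)+F(ib+jd)-F(ia+jd)-F(ib+jc).
\end{align*}
These expressions are linear in $F$, vanish on trivial functions, and are additive under subdivision of $I$ or $J$. Exchanging $I$ and $J$ preserves $M_\gamma$ and takes $\mu_i$ to $\mu_{m-i}$. Relation~\eqref{eq:plucker} says exactly that
\begin{equation}
\label{eq:noncrossing}
\min\big(M_\gamma([a,b]\times[c,d]),\ M_\gamma([b,c]\times[d,a])\big)=0.
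\end{equation}
In particular, $M_\gamma\geq0$.

For multisets in an arc, write $\alpha\leq\alpha'$ if $\alpha'$ is obtained from $\alpha$ by moving points forward.

\begin{lemma}
\label{lem:comparison}
If $\alpha\leq\alpha'$ have size $i$ in $I$, and $\beta\leq\beta'$ have size $m-i$ in $J$, then
\[
0\leq F(\alpha+\beta)+F(\alpha'+\beta')-F(\alpha+\beta')-F(\alpha'+\beta)\leq\mu_i(I\times J).
\]
Moreover, $\mu_i(I\times J)$ is a sum of terms $M_\gamma(I'\times J')$ with $I'\times J'\subseteq I\times J$.
\end{lemma}

\begin{proof}
Choose a chain from $ia$ to $ib$ through $\alpha$ and $\alpha'$ in which each step moves one point forward. Choose a similar chain in $J$ through $\beta$ and $\beta'$. The mixed difference of $F$ over one step in each chain is a number $M_\gamma(I'\times J')\geq0$. The sum of all these numbers is $\mu_i(I\times J)$, and the expression in the lemma is the sum of some of them.
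\end{proof}

\begin{lemma}
\label{lem:cusp}
Place a cusp at $\infty$ in the upper half plane so that its stabilizer is generated by $\tau(z)=z+1$. Let $N_0=m^2+2$. Then for every other cusp $x$ and every $i$,
\[
\mu_i\big([x,x+1]\times[x+N_0,x-N_0]\big)=0.
\]
Here the second arc passes through $\infty$.
\end{lemma}

\begin{proof}
Put $f_i(N)=F(ix+(m-i)\tau^Nx)$ for $N\geq1$. Invariance under $\tau$ gives, for $N\geq2$,
\begin{align*}
\mu_i([x,x+1]\times[x+N,\infty])&=f_i(N)-f_i(N-1),\\
\mu_i([x,x+1]\times[\infty,x-N])&=f_{m-i}(N+1)-f_{m-i}(N).
\end{align*}
Thus $f_i$ is nondecreasing, and it is enough to show that it takes one and the same value for all but at most $m^2$ integers $N\geq1$.

Consider the generic point of $\mathcal{A}_{SL_m,S}$. Give each coordinate function a degree equal to the corresponding coordinate of $F$. This defines a degree on the function field, and $F(\alpha)=\deg\Delta_\alpha$ because $\Delta_\alpha$ is subtraction-free. The monodromy of $\tau$ is unipotent up to sign, since it preserves the decoration at $\infty$ up to sign. Hence
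\[
\Delta_{ix+(m-i)\tau^Nx}=\pm P(N),
\]
where $P$ is a polynomial in $N$, involving powers of $N$ no higher than $m^2$, with coefficients in the function field. The number $\deg P(N)$ equals the largest degree of a coefficient unless the leading parts cancel. This happens only at roots of a nonzero polynomial over the residue field. That field has characteristic zero, so there are at most $m^2$ such integers.
\end{proof}

\begin{proposition}\mbox{}
\label{prop:current}
\begin{enumerate}
\item The functions $\mu_i$ and $M_\gamma$ extend uniquely to Radon measures on $\cG$ giving no mass to geodesics that end at cusps. No two geodesics in $\supp M_\gamma$ cross.
\item The measure $\mu(F)=\sum_i\mu_i$ is a current. It depends continuously on $F$ and is supported in a compact part of $S$ independent of $F$.
\item If $\mu(F)=0$, then $F$ is trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
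1. Let $p$ be a cusp outside an arc $J$. By Lemma~\ref{lem:cusp}, we have $\mu_i(I\times J)=0$ for every sufficiently small arc $I$ around $p$. The same holds for $M_\gamma$: enlarge $J$ to contain all points of $\gamma$ other than $p$, and apply Lemma~\ref{lem:comparison}. The usual Lebesgue--Stieltjes construction therefore gives measures which vanish near the sides of every box and have the prescribed values on boxes. The last assertion is~\eqref{eq:noncrossing}.

2. The mass of each box is continuous in $F$. By Lemma~\ref{lem:cusp}, the support avoids a fixed horoball at every cusp.

3. Any box can be enlarged so that its two arcs cover a given $\gamma$. Lemma~\ref{lem:comparison} then shows that all $M_\gamma$ vanish. Consequently, if $\alpha_p=k\geq1$ and $\alpha_x=0$, the number
\[
e_k(p,x)=F(\alpha)-F(\alpha-p+x)
\]
does not depend on the other points of $\alpha$. We have $e_k(p,x)+e_1(x,y)=e_k(p,y)$, so there are functions $v_k$ with $e_k(p,x)=v_k(p)-v_1(x)$. Put $h_p(k)=v_1(p)+\dots+v_k(p)$. Then $F(\alpha)-\sum_ph_p(\alpha_p)$ is constant, and we make it zero by adding a common constant to the $v_k$. The functions $h_p$ with $h_p(0)=0$ in such an expression are unique. Hence they are $\pi$-invariant, and $h_p(m)=F(mp)=0$.
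\end{proof}

We will also use the converse of the first part. If $F$ is $\pi$-invariant, $F(mp)=0$, and its differences $M_\gamma$ are given by measures with the two stated properties, then~\eqref{eq:noncrossing} holds and $F$ is a Pl\"ucker function.

Fix a finite sum $\eta_0$ of simple closed geodesics filling $S$, and put $\|F\|=\iota(\mu(F),\eta_0)$. This function on $\cL$ is continuous, homogeneous, and positive away from $0$. Hence it is proper.

\section{The decomposition theorem}
\label{sec:decomposition}

Each measure $M_\gamma$ is a measured lamination of $\mathbb{H}$, but in general it depends on $\gamma$ and is not $\pi$-invariant. We will show that, along a minimal lamination which has no closed leaf and does not cross $\mu(F)$, it depends only on how many points of $\gamma$ lie on each side of a leaf.

\subsection{Weighted laminations}

\begin{definition}
A \emph{weighted lamination} is a tuple $\kappa=(\kappa_1,\dots,\kappa_{m-1})$ of $\pi$-invariant Radon measures on $\cG$, carried by the lift of a compact geodesic lamination of $S$, such that reversal of orientation takes $\kappa_j$ to $\kappa_{m-j}$. We put $|\kappa|=\sum_jj(m-j)\kappa_j\in\ML(S)$.
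\end{definition}

The same symmetry occurs in the twisted transverse cocycles of Bonahon and Dreyer~\cite{BD}.

For a geodesic $g=(x,y)$, let $k_g(\alpha)$ be the number of points of $\alpha$ in the counterclockwise arc from $x$ to $y$. Put $C(j,k)=\min(j,k)-jk/m$ and define
\[
F_\kappa(\alpha)=\frac12\sum_j\int C\big(j,k_g(\alpha)\big)\,d\kappa_j(g).
\]
Only leaves separating two points of $\alpha$ contribute, and these form a compact family.

\begin{lemma}
\label{lem:Fkappa}
The function $F_\kappa$ is a Pl\"ucker function. Its measure $M_\gamma$ equals $\kappa_j$ on the set of geodesics with $k_g(\gamma)=j-1$. Moreover,
\[
\mu_i(F_\kappa)=\sum_j\big(C(j,i)+C(j,m-i)\big)\kappa_j,\qquad \mu(F_\kappa)=|\kappa|.
\]
\end{lemma}

\begin{proof}
A leaf contributes to the differences over $I\times J$ only if it has an endpoint in each arc. Its two orientations contribute equally, since $C(m-j,m-k)=C(j,k)$. For $g\in I\times J$ and $k=k_g(\gamma)$, the coefficient of $\kappa_j$ in $M_\gamma$ is
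\[
2C(j,k+1)-C(j,k)-C(j,k+2),
\]
which is $1$ for $j=k+1$ and $0$ otherwise. Thus $M_\gamma$ is as stated, and~\eqref{eq:noncrossing} follows. In the formula for $\mu_i$, the four values of $k_g$ are $m-i$, $i$, $0$, and $m$. Finally, $\sum_iC(j,i)=j(m-j)/2$.
\end{proof}

\subsection{Free geodesics}

\begin{definition}
A geodesic whose endpoints are not cusps is \emph{free} for $F$ if it crosses no geodesic in $\supp\mu(F)$. A closed geodesic or lamination on $S$ is free if all lifts of its leaves are free. A minimal compact lamination is \emph{irrational} if it is not a closed curve. We say that $F$ is \emph{reduced} if $\mu(F)$ gives no mass to any free irrational lamination.
\end{definition}

\begin{lemma}
\label{lem:decouple}
Let $g$ be free. If $\alpha,\alpha'$ have size $i$ and lie on one side of $g$, and $\beta,\beta'$ have size $m-i$ and lie on the other, then
\[
F(\alpha+\beta)-F(\alpha'+\beta)=F(\alpha+\beta')-F(\alpha'+\beta').
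\]
In particular, no geodesic in $\supp M_\gamma$ crosses $g$.
\end{lemma}

\begin{proof}
We may assume $0<i<m$. Enclose the points in arcs $I=[a,b]$ and $J=[c,d]$ on opposite sides of $g$. Then $\mu_i(I\times J)=0$. With $\alpha_0=ia$ and $\beta_0=(m-i)c$, Lemma~\ref{lem:comparison} gives
\[
F(\alpha+\beta)=F(\alpha+\beta_0)+F(\alpha_0+\beta)-F(\alpha_0+\beta_0)
\]
for all $\alpha$ in $I$ and $\beta$ in $J$ of these sizes. Both claims follow.
\end{proof}

\begin{proposition}
\label{prop:twist}
The Dehn twist about a free simple closed geodesic $\omega$ fixes $F$.
\end{proposition}

\begin{proof}
Let $g$ be a lift of $\omega$ and $\tau$ a generator of its stabilizer. For $\alpha$ of size $m-i$ on the left of $g$ and $\beta$ of size $i$ on the right, put
\[
t_i=F(\alpha+\tau\beta)-F(\alpha+\beta)=F(\tau^{-1}\alpha+\beta)-F(\alpha+\beta).
\]
By Lemma~\ref{lem:decouple}, the first expression is independent of $\alpha$ and the second of $\beta$. Thus $t_i$ depends only on $i$, and $t_0=t_m=0$.

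Choose $a,b,c,d$ in cyclic order with $a,d$ on the left and $b,c$ on the right, and choose $\gamma$ with $i-1$ points on the right. Applying $\tau^N$ to all points on the right changes $M_\gamma([a,b]\times[c,d])$ by $N(2t_i-t_{i-1}-t_{i+1})$. The result is nonnegative for all $N\in\mathbb{Z}$. Hence $t_i$ is linear in $i$, and so $t_i=0$. In other words, translating the points on one side of $g$ by $\tau$ does not change the value of $F$.

A lift of the Dehn twist acts on a cusp $p$ by $\tau_1\cdots\tau_r$. Here the $\tau_j$ generate the stabilizers of the successive lifts of $\omega$ that separate $p$ from a base point. On a finite multiset, it is therefore a finite composition of the operations above, starting from the lifts farthest from the base point.
\end{proof}

\subsection{Splitting off a lamination}

Let $\lambda$ be an irrational lamination and $\tilde\lambda\subseteq\cG$ its lift. Let $R(\lambda)$ be the open subsurface with geodesic boundary that it fills, and let $U_\lambda\subseteq\cG$ be the open set of geodesics whose projections meet $R(\lambda)$.

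We use the following standard facts~\cite{CB}. Only finitely many leaves of $\tilde\lambda$ end at any point. Apart from countably many boundary leaves, every leaf is a limit of leaves on both sides. The components of $R(\lambda)-\lambda$ are ideal polygons, once-punctured ideal polygons, and crowns. It follows that a geodesic in $U_\lambda$ which does not cross $\tilde\lambda$ either is a leaf or shares an endpoint with a boundary leaf.

\begin{lemma}
\label{lem:pencil}
If $\xi$ is an endpoint of a leaf of $\tilde\lambda$, then $\mu(F)$ and all $M_\gamma$ give no mass to the geodesics ending at $\xi$. If $\lambda$ is free, the restrictions of these measures to $U_\lambda$ are carried by~$\tilde\lambda$.
\end{lemma}

\begin{proof}
The stabilizer of $\xi$ in $\pi$ is trivial. Suppose $P=\{\xi\}\times J$ has positive $\mu(F)$-mass. Let $z_k$ tend to $\xi$ along the leaf. For large $k$, every geodesic in $P$ passes within distance $1$ of $z_k$. Since $\lambda$ is compact, we can pass to a subsequence and find distinct $h_k\in\pi$ with $h_kz_k$ bounded. The sets $h_kP$ are disjoint, have equal positive mass, and lie in a compact subset of $\cG$. This is impossible.

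Now enlarge $J$ to an arc $J^+$ which contains $\gamma$ and avoids $\xi$. For a small arc $I$ around $\xi$, Lemma~\ref{lem:comparison} gives $M_\gamma(I\times J)\leq\mu_1(I\times J^+)$. Shrinking $I$ proves the claim for $M_\gamma$. The last statement follows from Lemma~\ref{lem:decouple} and the facts above.
\end{proof}

\begin{proposition}
\label{prop:split}
Let $\lambda$ be a free irrational lamination. There is a unique weighted lamination $\kappa$ carried by $\lambda$ such that $F-F_\kappa$ is a Pl\"ucker function whose current gives no mass to $U_\lambda$.
\end{proposition}

\begin{proof}
We first construct $\kappa$ from the measures $M_\gamma$ and then subtract it.

\step{1}{Dependence on $\gamma$}

Let $g\in\tilde\lambda$ be a leaf which is not a boundary leaf, and suppose $k_g(\gamma)=k_g(\gamma')$. Choose leaves $g_-$ and $g_+$ on the two sides of $g$ sharing no endpoint with $g$. Between them are two open arcs $A$ and $B$ of $\partial\mathbb{H}$ with $g\in A\times B$. We take $g_\pm$ so close to $g$ that these arcs contain no point of $\gamma$ or $\gamma'$.

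Let $I\times J\subseteq A\times B$ be a box. The multisets $\gamma$ and $\gamma'$ have equally many points beyond $g_-$. Replace those of $\gamma$ by those of $\gamma'$. By Lemma~\ref{lem:decouple}, applied to $g_-$, this changes the four values of $F$ in $M_\gamma(I\times J)$ by the same amount. Now do the same beyond $g_+$. We conclude that $M_\gamma=M_{\gamma'}$ on $A\times B$.

\step{2}{Construction of $\kappa$}

Fix $j$. As $\gamma$ varies, the sets $\{g\in\tilde\lambda:k_g(\gamma)=j-1\}$ form an open cover of $\tilde\lambda$. Equip each with the restriction of $M_\gamma$. By Step~1, these measures agree on overlaps away from the boundary leaves. The boundary leaves have measure zero by Lemma~\ref{lem:pencil}. Thus the measures glue to a Radon measure $\kappa_j$ on $\tilde\lambda$.

The family $M_\gamma$ is $\pi$-equivariant, so $\kappa_j$ is $\pi$-invariant. Reversing $g$ preserves $M_\gamma$ and replaces $k_g(\gamma)$ by $m-2-k_g(\gamma)$, so it takes $\kappa_j$ to $\kappa_{m-j}$. Hence $\kappa$ is a weighted lamination.

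\step{3}{Subtraction}

Put $F'=F-F_\kappa$. By Lemmas~\ref{lem:Fkappa} and~\ref{lem:pencil}, the differences $M_\gamma(F')$ are given by the restriction of $M_\gamma(F)$ to the complement of $U_\lambda$. They are nonnegative and satisfy~\eqref{eq:noncrossing}, so $F'$ is a Pl\"ucker function. By the last part of Lemma~\ref{lem:comparison}, the current $\mu(F')$ vanishes on every box in $U_\lambda$, and hence on $U_\lambda$.

\step{4}{Uniqueness}

Suppose $F=F'+F_\kappa$ is any decomposition as in the statement. Then $\lambda$ is free for $F'$. Steps~1--3, applied to $F'$, produce $\kappa'$ carried by $\lambda$ with $|\kappa'|\leq\mu(F')$. Hence $\kappa'=0$, which means that every $M_\gamma(F')$ vanishes on $\tilde\lambda$. Lemma~\ref{lem:Fkappa} now recovers $\kappa$ from the restrictions of the $M_\gamma(F)$ to $\tilde\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We begin with the converse. If $\kappa$ is carried by a lamination that is free for $F_0$, then $M_\gamma(F_0)$ and $M_\gamma(F_\kappa)$ do not cross, by Lemma~\ref{lem:decouple}. Hence $F_0+F_\kappa$ is a Pl\"ucker function.

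Given $F$, consider the free irrational laminations of positive $\mu(F)$-mass. They lie in $\supp\mu(F)$, so they are pairwise disjoint and finite in number. Subtract them one at a time using Proposition~\ref{prop:split}, and let $F_0$ be the result. Suppose $\lambda'$ were a free irrational lamination for $F_0$ of positive $\mu(F_0)$-mass. It lies in $\supp\mu(F)$, so it does not cross the laminations that we removed. Thus it is free for $F$ and was itself removed, a contradiction. Hence $F_0$ is reduced.

In any decomposition as in the theorem, we have $\mu(F)=\mu(F_0)+|\kappa|$. The minimal components of $\kappa$ are therefore exactly the laminations just considered. By Lemma~\ref{lem:pencil} and the uniqueness in Proposition~\ref{prop:split}, the restriction of $\kappa$ to each one is determined by~$F$.
\end{proof}

The decomposition is $\Gamma$-equivariant by uniqueness. It is also Borel measurable. Indeed, a subsurface $R$ equals $R(\lambda)$ for a component $\lambda$ of $\kappa$ exactly when $\partial R$ is free and the restriction of $\mu(F)$ to $R$ is a nonzero measured lamination crossing every simple closed geodesic in $R$. These are Borel conditions, there are countably many $R$, and $\kappa$ is read off from the restrictions of the $M_\gamma$ to the geodesics meeting these subsurfaces.

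\section{Reduced laminations}
\label{sec:reduced}

In this section, we show that the orbit of a reduced point is closed and determine its stabilizer up to finite index. Apart from the use of Proposition~\ref{prop:twist}, the arguments concern currents and are versions of results in~\cite{EM,BIPP}.

Let $F_0$ be reduced, and put $\mu=\mu(F_0)$. Let $\Omega$ be the multicurve formed by the free simple closed geodesics that cross no other free simple closed geodesic. A \emph{piece} is a component $Y$ of $S-\Omega$. It is \emph{empty} if no geodesic in $\supp\mu$ meets it. When we write $\ML(Y)$, or $\PMod(Y)$ for the pure mapping class group, we regard the ends of $Y$ as punctures.

\begin{lemma}\mbox{}
\label{lem:pieces}
\begin{enumerate}
\item If $Y$ is not empty, then $\iota(\mu,\eta)>0$ for all nonzero $\eta\in\ML(Y)$.
\item There is a constant $K$ such that $\iota(\omega,\eta)\leq K\iota(\mu,\eta)$ for all $\omega\in\Omega$ and $\eta\in\ML(S)$.
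\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose $Y$ contains a free minimal lamination $\lambda$. If $\lambda$ is irrational, then $\mu(U_\lambda)=0$ by Lemma~\ref{lem:pencil} and reducedness, so the simple closed geodesics in $R(\lambda)$ are free. In either case, $Y$ contains a free simple closed geodesic. The free simple closed geodesics joined to it by chains of crossings fill a subsurface $Y'$, and every geodesic that meets $Y'$ crosses one of them. Hence $\supp\mu$ avoids $Y'$, and $\partial Y'\subseteq\Omega$. Thus $Y=Y'$ is empty.

2. The claim is clear if $\mu$ has an atom on $\omega$. If it does not, then $\omega$ borders a piece $Y$ that is not empty, since otherwise some free simple closed geodesic would cross $\omega$. Let $\mu_Y$ be the part of $\mu$ inside $Y$. It suffices to find $\epsilon>0$ such that every simple geodesic arc in $Y$ joining boundary to boundary is crossed by $\mu_Y$-mass at least $\epsilon$. This gives the inequality for simple closed curves $\eta$, and the general case follows by density.

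If $Y$ is not a pair of pants, surgery of the arc with $\partial Y$ gives an essential nonperipheral simple closed curve in $Y$ that runs along the arc at most twice. By part~1 and compactness of the projectivization of $\ML(Y)$, the intersection numbers of $\mu_Y$ with such curves are bounded below.

If $Y$ is a pair of pants, there are finitely many homotopy classes of simple arcs. By Poincar\'e recurrence, $\mu_Y$-almost every geodesic is recurrent. Such a geodesic crosses the arc, because the complement of the arc consists of peripheral annuli. Its lifts cross a lift of the arc exactly when they separate the two boundary lines that the lift joins. Hence the mass is positive and depends only on the homotopy class.
\end{proof}

Let $\Gamma_0$ be the group generated by the twists about all free simple closed geodesics. It fixes $F_0$ by Proposition~\ref{prop:twist}. It acts on the empty pieces through the full product $\prod_Y\PMod(Y)$, since pure mapping class groups are generated by twists.

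\begin{proposition}
\label{prop:closed}
For each $L$, only finitely many cosets $\varphi\Gamma_0$ satisfy $\|\varphi F_0\|\leq L$. In particular, $\Gamma F_0$ is closed and $\Gamma_0$ has finite index in $\Stab(F_0)$.
\end{proposition}

\begin{proof}
Suppose $\|\varphi F_0\|\leq L$. By Lemma~\ref{lem:pieces}, we have $\iota(\varphi\omega,\eta_0)\leq KL$ for all $\omega\in\Omega$. Thus $\varphi$ lies in one of finitely many cosets of the group $\Gamma_1$ that fixes every puncture and every oriented curve of $\Omega$. After increasing $L$, we may assume $\varphi\in\Gamma_1$.

Let $Y$ be a piece that is neither empty nor a pair of pants, and fix a finite system of simple closed curves filling $Y$. Their images under $\varphi^{-1}$ have bounded intersection with $\mu$. By Lemma~\ref{lem:pieces}, there are finitely many possibilities for these images, and hence for the image of $\varphi$ in $\PMod(Y)$. Finally, an element of $\Gamma_1$ that is trivial on all such pieces is a product of twists about curves in $\Omega$ and in the empty pieces. It therefore lies in $\Gamma_0$.
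\end{proof}

By Lemma~\ref{lem:pieces}, a weighted lamination without closed leaves is free for $F_0$ exactly when it lies in the empty pieces. Thus the points with reduced part $F_0$ are the sums
\begin{equation}
\label{eq:fiber}
F_0+\sum_YF_{\kappa_Y},
\end{equation}
where $Y$ runs over the empty pieces that are not pairs of pants, and $\kappa_Y$ is a weighted lamination in $Y$ without closed leaves. The function $\|\cdot\|$ is additive on this sum, and $\Gamma_0$ acts on the $\kappa_Y$ independently.

\begin{corollary}
A point of $\cL$ has closed orbit if and only if it is reduced.
\end{corollary}

\begin{proof}
One direction is Proposition~\ref{prop:closed}. For the other, the $\PMod(Y)$-orbit of a nonzero measured lamination without closed leaves is dense in $\ML(Y)$~\cite[Theorem~8.9]{LM}. In particular, it accumulates at $0$. Hence $F_0$ lies in the orbit closure of~\eqref{eq:fiber}, and it lies in the orbit only if all $\kappa_Y$ vanish.
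\end{proof}

\section{Invariant measures}
\label{sec:measures}

We now prove the classification. In this section, $Y$ is a piece other than a pair of pants.

\subsection{Measures on weighted laminations}

We need two classical results. The Thurston measure $\Th_Y$ is ergodic for $\PMod(Y)$~\cite{Masur}. The classification of Lindenstrauss and Mirzakhani has the following special case.

\begin{theorem}[\cite{LM}, Theorem~1.1]
\label{thm:LM}
A locally finite $\PMod(Y)$-invariant measure on $\ML(Y)$ that is concentrated on nonzero laminations without closed leaves is a multiple of~$\Th_Y$.
\end{theorem}

If $Y$ is a torus with one hole, every measured lamination is orientable. We then write $\lambda=\lambda^++\lambda^-$ for its two orientations, and we identify oriented measured laminations with $H_1(Y,\R)=\R^2$.

\begin{lemma}
\label{lem:generic}
For $\Th_Y$-almost every $\lambda$, each weighted lamination with $|\kappa|=\lambda$ has the following form.
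\begin{enumerate}
\item If $Y$ is not a torus with one hole, then $\kappa_j=u_j\lambda$ for a unique $u\in\Sigma$.
\item If $Y$ is a torus with one hole, then $\kappa_j=u_j\lambda^++u_{m-j}\lambda^-$, where $u_j\geq0$ and $\sum_jj(m-j)u_j=1$. The vector $u$ is unique up to reversal of its entries.
\end{enumerate}
\end{lemma}

\begin{proof}
The second part is unique ergodicity of irrational flows on a torus. In the first case, a quadratic differential in the principal stratum of $Y$ has a zero or pole of odd order. Its orientation double cover is therefore a connected translation surface. By the theorem of Kerckhoff, Masur, and Smillie~\cite{KMS}, the flow on this cover is uniquely ergodic in almost every direction. The Masur--Veech measure is rotation invariant and projects to the Thurston measure class. Hence, for almost every $\lambda$, the oriented leaves of $\lambda$ carry only one invariant measure up to scale. Each $\kappa_j$ is then a multiple of $\lambda$. Since $\lambda$ is invariant under reversal, $u_j=u_{m-j}$.
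\end{proof}

We call $u$ the type of $\kappa$, and we give $\kappa=0$ the type $0$. For a torus with one hole, the nonzero types are thus the vectors in part~2, up to reversal. In this case we define $\Th_{Y,u}$ as the image of Lebesgue measure on $H_1(Y,\R)$ under $\lambda^+\mapsto(u_j\lambda^++u_{m-j}\lambda^-)_j$. We normalize it so that its image under $\kappa\mapsto|\kappa|$ is $\Th_Y$. For $u\in\Sigma$, this agrees with the earlier definition.

In all cases, $\Th_{Y,u}$ is ergodic for $\PMod(Y)$; for the torus, this is ergodicity of $SL_2(\mathbb{Z})$ on $\R^2$. For $u\neq0$, it is the only invariant measure that is concentrated on type $u$ and projects to $\Th_Y$. Indeed, $\kappa$ is determined by $|\kappa|$ and its type, except on the torus. There the two choices are exchanged by $-1\in SL_2(\mathbb{Z})$.

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
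We first check that the measures in the theorem have the stated properties, and then show that there are no others.

\step{1}{The measures attached to data}

A sheet measure gives finite mass to $\{\|F\|\leq L\}$, and gives it no mass if $\|F_0\|>L$. The group $\Gamma_0$ fixes the datum. By Proposition~\ref{prop:closed}, the sum over an orbit of data is therefore locally finite. It is invariant by construction. It is ergodic because $\Gamma_0$ acts ergodically on one sheet, through a product of ergodic actions, and $\Gamma$ permutes the sheets transitively. Different data give mutually singular sheet measures, by Theorem~\ref{thm:A} and Lemma~\ref{lem:generic}.

\step{2}{The reduced part}

Let $\nu$ be a nonzero locally finite ergodic invariant measure. For $V$ in a countable base of $\cL$, the set of points whose reduced part lies in $\Gamma V$ is Borel and invariant. Hence it is null or conull. Two reduced points that lie in the same sets $\Gamma V$ have the same orbit closure, and thus the same orbit, by Proposition~\ref{prop:closed}. It follows that the reduced part of $\nu$-almost every point lies in a single orbit $\Gamma F_0$.

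Let $\nu_0$ be the restriction of $\nu$ to the set of points~\eqref{eq:fiber}. It is invariant and ergodic under $\Stab(F_0)$, and it determines $\nu$.

\step{3}{The types}

Fix $Y$. Restrict $\nu_0$ by requiring the other components $\kappa_{Y'}$ to lie in bounded Borel sets, and push it forward by $|\kappa_Y|$. The result is a $\PMod(Y)$-invariant measure on $\ML(Y)$. It is locally finite because $\|\cdot\|$ is proper and additive on~\eqref{eq:fiber}. By Theorem~\ref{thm:LM}, it is a combination of $\Th_Y$ and the Dirac mass at $0$.

Lemma~\ref{lem:generic} now shows that $\kappa_Y$ has a type $u_Y$ almost everywhere. The tuple $(u_Y)$ is a Borel function invariant under $\Gamma_0$, and $\Stab(F_0)$ acts on its values through a finite group. By ergodicity, it lies almost everywhere in one finite orbit. Let $\nu_1$ be the restriction of $\nu_0$ to one value $(u_Y)$ in this orbit. Again, $\nu_1$ determines $\nu$.

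\step{4}{The sheet}

Apply the argument of Step~3 to $\nu_1$. For any bounded Borel sets in the other factors, the distribution of $\kappa_Y$ is invariant and concentrated on type $u_Y$. If $u_Y\neq0$, it projects to a multiple of $\Th_Y$. In either case, it is a multiple of $\Th_{Y,u_Y}$. Applying this to each $Y$ in turn shows that $\nu_1$ is a multiple of $\prod_Y\Th_{Y,u_Y}$. Hence $\nu$ is a multiple of the measure attached to the orbit of the datum $(F_0,(u_Y))$.
\end{proof}

\section{Counting higher laminations}
\label{sec:counting}

In this section, we prove Theorem~\ref{thm:C}. We will apply the following result to a family of currents attached to $F$ and recover the limit measure from its moments.

\begin{theorem}[\cite{RS}, Theorem~1.2]
\label{thm:RS}
There is a constant $c_S>0$ such that, for every compactly supported filling current $\sigma$,
\[
\lim_{L\to\infty}\frac1{L^D}\sum_{\varphi\in\Gamma}\delta_{\varphi\sigma/L}
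=c_S\,\Th_S\big(\{\eta:\iota(\sigma,\eta)\leq1\}\big)\,\Th_S
\]
weakly as measures on the space of currents.
\end{theorem}

By~\cite[Theorem~1.3]{BIPP}, a current is filling in the sense of~\cite{RS} if it has positive intersection with every nonzero measured lamination.

Put $\sigma_i=\frac12(\mu_i+\mu_{m-i})$. These are currents, and their sum is $\mu$. For a filling point $F$ and a nonzero $\eta\in\ML(S)$, let
\[
\ell_i(\eta)=\frac{\iota(\sigma_i(F),\eta)}{\iota(\mu(F),\eta)},\qquad \ell_0=\ell_m=0,
\]
and define
\[
u_F(\eta)_i=\frac12\big(2\ell_i(\eta)-\ell_{i-1}(\eta)-\ell_{i+1}(\eta)\big).
\]
The proof below shows that $u_F(\eta)\in\Sigma$ for almost every $\eta$, and hence for every $\eta$ by continuity.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\nu_L=L^{-D}\sum_\varphi\delta_{\varphi F/L}$. For $t\in\R_{>0}^{m-1}$, consider the map $\mu^t=\sum_it_i\sigma_i$ from $\cL$ to currents. It is continuous, homogeneous, and equivariant. It is bounded above and below by multiples of $\mu$, so it is proper and $\mu^t(F)$ is filling.

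\step{1}{The form of a limit}

Theorem~\ref{thm:RS}, applied to $\mu(F)$, shows that the $\nu_L$ are bounded on compact sets. Let $\nu$ be a limit along a sequence $L\to\infty$. It is $\Gamma$-invariant, and for every $t$ we have
\begin{equation}
\label{eq:push}
\mu^t_*\nu=c_S\,b(t)\,\Th_S,\qquad b(t)=\Th_S\big(\{\eta:\iota(\mu^t(F),\eta)\leq1\}\big).
\end{equation}
Take $t=(1,\dots,1)$. Then the current of $\nu$-almost every point is an irrational measured lamination $\lambda$ to which Lemma~\ref{lem:generic} applies. The reduced part of such a point has zero current, so it vanishes by Proposition~\ref{prop:current}. Hence the point equals $F_\kappa$ with $\kappa_j=u_j\lambda$ and $u\in\Sigma$.

If we restrict $u$ to a Borel set, the distribution of $\lambda$ is invariant and absolutely continuous with respect to $\Th_S$. By ergodicity, it is a multiple of $\Th_S$. Therefore
\[
\nu=\int_\Sigma\Th_{S,u}\,d\theta(u)
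\]
for a finite measure $\theta$ on $\Sigma$.

\step{2}{Calculation of $\theta$}

Define a linear map $w$ by $w(u)_i=2\sum_jC(i,j)u_j$. By Lemma~\ref{lem:Fkappa}, the map $\mu^t$ sends the point with $\kappa_j=u_j\lambda$ to $\langle t,w(u)\rangle\lambda$. The measure $\Th_S$ is homogeneous of degree $D$, so~\eqref{eq:push} becomes
\[
\int_\Sigma\langle t,w(u)\rangle^{-D}\,d\theta(u)
=c_S\,b(t)
=c_S\int_{B}\langle t,\ell(\eta)\rangle^{-D}\,d\Th_S(\eta),
\]
where $B=\{\eta:\iota(\mu(F),\eta)\leq1\}$.

The vectors $w(u)$ and $\ell(\eta)$ have nonnegative entries with sum $1$. Differentiating repeatedly at $t=(1,\dots,1)$, and using $D>0$, we find that $w_*\theta$ and $c_S\,\ell_*(\Th_S|_B)$ have the same moments. They are compactly supported, so they are equal. The matrix $C(i,j)$ is the inverse of the Cartan matrix of $SL_m$, and therefore $w^{-1}\circ\ell=u_F$. Thus
\[
\theta=c_S\,(u_F)_*(\Th_S|_B).
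\]
Every limit of the $\nu_L$ is therefore the measure in the theorem, and the $\nu_L$ converge to it.

Finally, this measure is homogeneous of degree $D$, so it gives no mass to $\{N=1\}$. Evaluating on $\{N\leq1\}$ proves the counting statement.
\end{proof}

\end{document}
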